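\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}

\begin{document}

\title[First cohomologies: a short proof]{A short computation of the first cohomologies of affine, Virasoro and lattice vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of Fei Qi: if $V$ is a simple affine VOA of positive integral level, a minimal model Virasoro VOA, or the VOA of a positive definite even lattice, then for each $\N$-graded module $W$, every element of $H^1(V,W)$ is a zero mode. A general lemma leaves only the derivations that change the $L(0)$-weight by $0$ or $-1$, and for these each family takes one or two paragraphs. A separate argument for Virasoro modules of negative energy then removes every assumption on the grading.
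\end{abstract}

\maketitle

\section{Introduction}

When the grading of a Lie algebra is given by one of its own elements, every derivation of nonzero degree is inner. This observation is the first step in many computations of cohomology. The grading of a vertex operator algebra (VOA) is given by a mode of its conformal vector, so one may hope to start in the same way.

Huang constructed a cohomology theory for vertex algebras in \cite{H1}, and in \cite{H2} he identified $H^1(V,W)$ with the space of grading-preserving derivations $V\to W$. The zero modes of the vectors of degree $1$ in $W$ form a subspace $Z^1(V,W)$. Huang and Qi \cite{HQ} conjectured that the two spaces agree, even for bimodules, if all weak $V$-modules are completely reducible. The main theorem of Qi's paper \cite{Q} states that $H^1(V,W)=Z^1(V,W)$ for all $\N$-graded modules $W$ over the following VOAs:
\begin{enumerate}
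\item $L_{\hat\g}(l,0)$, for $\g$ a finite-dimensional simple Lie algebra and $l$ a positive integer;
\item $L(c,0)$, for $c=1-6(p-q)^2/pq$ with coprime integers $p,q\geq 2$;
\item $V_{L_0}$, for $L_0$ a positive definite even lattice.
\end{enumerate}
On an irreducible module the grading operator is $L(0)-s$ for a constant $s$. The proof in \cite{Q} treats each family and each kind of grading separately. Its longest parts concern shifted gradings, and involve a telescoping sum along root strings in case (1) and comparisons of coefficients in a Fock basis in case (3).

We show that these computations can be avoided. For any VOA, a derivation that changes the $L(0)$-weight by $s\neq 0,-1$ is a zero mode (Lemma \ref{key}). For the two remaining values of $s$, the affine case is Whitehead's lemma, and the Virasoro case reduces to the absence of singular vectors in an irreducible module. In the lattice case we apply the lemma once more, with a different conformal vector. Zhu's algebras are not needed.

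For $L(0)$-graded Virasoro modules, \cite{Q} also proves the equality when the lowest weight is at least $-3$, and leaves the lower weights open. We settle all of them in Section \ref{negative}. Consequently, for the three families, every derivation into every weak module is a zero mode, as predicted in the introduction of \cite{Q}. The proof of the $\N$-graded theorem does not use Section \ref{negative}.

Several ideas below come from earlier work. Lemma \ref{key} is an elementary counterpart, for derivations of VOAs, of the theorem of Bakalov, De Sole and Kac that the energy operator has only the eigenvalues $0$ and $1$ on the cohomology of a freely generated conformal Poisson vertex algebra (\cite[Theorem 3.26]{BDK1}; see \cite{BDK2} for applications to vertex algebras). The use of Whitehead's lemma and the arithmetic in Lemma \ref{weights} are due to Qi \cite{Q}. Shifting the conformal vector is a standard device (see \cite{DM}), and Section \ref{negative} adapts the symbolic method of Gelfand and Dickey \cite{GD}. For derivations $V\to V$ that annihilate the conformal vector, the lattice case goes back to Dong and Nagatomo \cite{DN}. Dong and Griess \cite{DG} raised the corresponding question for rational VOAs, and the recent preprints of Han \cite{Han1,Han2} answer it by much longer arguments. Those results concern only $W=V$ and $s=0$, and we do not use them.

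Here is the plan of the paper. Section 2 contains the definitions and the general lemma. Sections 3, 4 and 5 treat the irreducible modules for the three families. Section 6 assembles the main theorems.

\section{Definitions and a general lemma}

We use the conventions of \cite{FHL} and \cite{LL}. In this section $(V,Y,\one,\omega)$ is a VOA and $W$ is a weak $V$-module on which $L(0)$ is diagonalizable. The word \emph{weight} refers to $L(0)$, and $W_{(m)}$ is the subspace of weight $m$.

\subsection{Derivations and zero modes}

For $w\in W$, define maps $w_n:V\to W$ by $\sum_n w_nv\,x^{-n-1}=e^{xL(-1)}Y_W(v,-x)w$, that is,
\begin{equation}\label{skew}
w_nv=\sum_{j\geq 0}\frac{(-1)^{n+j+1}}{j!}L(-1)^jv_{n+j}w .
\end{equation}
For $W=V$ these are the usual modes. In general they are the modes of an intertwining operator \cite[Section 5.4]{FHL}, whose $L(-1)$-derivative property and commutator formula give
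\begin{equation}\label{modes}
(L(-1)w)_1=-w_0,\qquad w_0(u_nv)=u_n(w_0v)+(w_0u)_nv .
\end{equation}

\begin{defn}
A \emph{derivation} is a linear map $F:V\to W$ such that
\begin{equation}\label{der}
F(u_nv)=u_nF(v)+F(u)_nv\qquad (u,v\in V,\ n\in\Z).
\end{equation}
It has \emph{degree} $s\in\C$ if $F(V_{(m)})\subseteq W_{(m+s)}$ for all $m$. We write $H^1_s(V,W)$ for the space of derivations of degree $s$, and $Z^1_s(V,W)$ for its subspace $\{w_0:w\in W_{(s+1)}\}$.
\end{defn}

If a derivation of degree $s$ equals $w_0$ for some $w\in W$, then it lies in $Z^1_s(V,W)$, since $w$ may be replaced by its component of weight $s+1$.

\begin{rema}\label{gen}
Taking $u=v=\one$ and $n=-1$ in (\ref{der}) gives $F(\one)=0$. Hence $F^{-1}(W')$ is a vertex subalgebra for each submodule $W'$. In particular, a derivation is determined by its values on generators. Also, if $V$ is finitely generated and $W=\bigoplus_iW^i$ is a direct sum of submodules, then $F$ is a finite sum of derivations $V\to W^i$.
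\end{rema}

\subsection{Gradings and first cohomology}\label{gradings}

The VOAs (1)--(3) are finitely generated, and each of their weak modules is a direct sum of irreducible ordinary modules \cite{DLM}. As in \cite{Q}, a \emph{graded module} is such a sum $W=\bigoplus_iW^i$ together with a grading operator $\dd_W$ that acts on $W^i$ as $L(0)-s_i$, where $s_i\in\C$. (Every grading compatible with the vertex operators has this form, because $L(0)-\dd_W$ is then a diagonalizable module map.) It is an $\N$-grading when the lowest weight of each $W^i$ lies in $s_i+\N$.

By \cite[Theorem 1.1]{H2}, $H^1(V,W)$ is the space of derivations with $FL(0)=\dd_WF$. By definition, $Z^1(V,W)=\{w_0:\dd_Ww=w\}$. Remark \ref{gen} gives
\begin{equation}\label{sum}
H^1(V,W)=\bigoplus_iH^1_{s_i}(V,W^i),\qquad Z^1(V,W)=\bigoplus_iZ^1_{s_i}(V,W^i).
\end{equation}

\subsection{Reduction to degrees $0$ and $-1$}

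\begin{lemma}\label{key}
Let $\nu\in V$ satisfy $\nu_1\nu=2\nu$, and let $F:V\to W$ be a derivation with $\nu_1F-F\nu_1=tF$ for some scalar $t\neq-1$. Then there is $w\in W$ such that
$$F(\nu)=L(-1)w\qquad\text{and}\qquad tF=w_0 .$$
\end{lemma}

\begin{proof}
Put $a=F(\nu)$. By (\ref{der}), $a_1=F\nu_1-\nu_1F=-tF$. Thus $a_1\nu=-ta$, while $\nu_1a=F(\nu_1\nu)+ta=(t+2)a$. By (\ref{skew}), these two vectors are congruent modulo $L(-1)W$. So $2(t+1)a\in L(-1)W$, and $a=L(-1)w$ for some $w$. Now $tF=-a_1=w_0$ by (\ref{modes}).
\end{proof}

The choice $\nu=\omega$, for which $\nu_1=L(0)$, gives the following.

\begin{cor}\label{generic}
If $s\notin\{0,-1\}$, then $H^1_s(V,W)=Z^1_s(V,W)$. \qed
\end{cor}

\section{First cohomologies in the affine case}

Let $V=L_{\hat\g}(l,0)$ be as in (1). We recall the following from \cite{FZ} and \cite[Sections 6.2, 6.6]{LL}. The algebra $V$ is generated by $V_{(1)}=\g$, on which $a_0b=[a,b]$. An irreducible module has the form $W=L_{\hat\g}(l,\lambda)$ with $\lambda$ dominant integral. Its lowest weight is $\langle\lambda,\lambda+2\rho\rangle/2(l+h^\vee)$, where $\rho$ is the Weyl vector and $h^\vee$ is the dual Coxeter number. This is positive unless $W=V$, and $V_{(0)}=\C\one$. Therefore
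\begin{equation}\label{low}
L(-1)W_{(m)}=0\qquad\text{for all integers } m\leq 0 .
\end{equation}

\begin{thm}\label{affine}
For every irreducible $V$-module $W$ and every $s$, $H^1_s(V,W)=Z^1_s(V,W)$.
\end{thm}

\begin{proof}
By Corollary \ref{generic} we may assume $s\in\{0,-1\}$. For $w\in W_{(s+1)}$ and $b\in\g$, (\ref{skew}) and (\ref{low}) give $w_0b=-b_0w$. So each $F\in H^1_s(V,W)$ satisfies
$$F([a,b])=a_0F(b)-b_0F(a)\qquad(a,b\in\g).$$
That is, $F|_\g$ is a $1$-cocycle with values in the finite-dimensional $\g$-module $W_{(s+1)}$. By Whitehead's lemma it is a coboundary: there is $w\in W_{(s+1)}$ with $F(b)=-b_0w=w_0b$ for all $b\in\g$. Since $\g$ generates $V$, we have $F=w_0$.
\end{proof}

\section{First cohomologies in the Virasoro case}

\subsection{Minimal models}

Let $V=L(c,0)$ be as in (2); it is generated by $\omega$. For positive integers $m,n$, put
$$h_{m,n}=\frac{(np-mq)^2-(p-q)^2}{4pq}.$$
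By \cite{Wa}, the irreducible $V$-modules are the irreducible Virasoro modules $L(c,h)$ with $h=h_{m,n}$, $m<p$, $n<q$. Fix one such module $W$, with lowest weight vector $v_h$. By irreducibility, a vector annihilated by all $L(n)$, $n\geq1$, is a multiple of $v_h$.

\begin{lemma}\label{weights}
(a) If $W_{(1)}\neq0$, then $h$ is a negative integer.

(b) If $i,j$ are positive integers with $h_{i,j}\neq0$, then $ij>1-h_{i,j}$.
\end{lemma}

\begin{proof}
(a) We have $1-h\in\N$, and $h\neq0$ because $V_{(1)}=0$. If $h_{m,n}=1$, then $np-mq=\pm(p+q)$, so $(n-1)p=(m+1)q$ or $(m-1)q=(n+1)p$. Then $n-1$ is a positive multiple of $q$, or $m-1$ is a positive multiple of $p$. This contradicts $n<q$ and $m<p$.

(b) Since $(i,j)\neq(1,1)$, we have $4pq(h_{i,j}+ij-1)=(jp+iq)^2-(p+q)^2>0$.
\end{proof}

\subsection{The module $L(c,h)$ with an $\N$-grading}

\begin{thm}\label{vir}
Suppose that $s-h$ is not a positive integer, as is the case when $L(0)-s$ defines an $\N$-grading on $W$. Then $H^1_s(V,W)=Z^1_s(V,W)$.
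\end{thm}

\begin{proof}
By Corollary \ref{generic} we may assume $s\in\{0,-1\}$. Let $F\in H^1_s(V,W)$ and $a=F(\omega)$. We show that $a=0$, so that $F=0$. If $s=-1$, then $a\in W_{(1)}$. If $s=0$, then $a\in L(-1)W_{(1)}$ by Lemma \ref{key}. So we may assume $W_{(1)}\neq0$, and then Lemma \ref{weights}(a) and the hypothesis force $h=s=-1$.

Now $a$ has weight $1$ and $L(n)a=0$ for $n\geq3$. By (\ref{der}) and (\ref{skew}),
\begin{align*}
0&=F(\omega_2\omega)=L(-1)L(2)a,\\
2a&=F(\omega_1\omega)=2a-L(-1)L(1)a+\tfrac12L(-1)^2L(2)a .
\end{align*}
So $L(-1)$ annihilates both $L(2)a\in\C v_h$ and $L(1)a\in\C L(-1)v_h$. But $L(-1)^2v_h\neq0$, since $L(1)^2L(-1)^2v_h=4h(2h+1)v_h=4v_h$. Hence $L(1)a=L(2)a=0$, and $a=0$ by irreducibility.
\end{proof}

\subsection{The module $L(c,h)$ with an arbitrary grading}\label{negative}

This subsection is needed only for Theorem \ref{all}. We encode vectors of $W$ by polynomials, so that the derivation property becomes a symmetry of a polynomial.

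Let $\ell$ be the linear form on $W$ with $\ell(v_h)=1$ that vanishes on the other weight spaces. For $w\in W$ and $k\geq0$, define
$$\sigma_k(w)=\ell\bigl(T(z_1)\cdots T(z_k)w\bigr)\in\C[z_1,\dots,z_k],\qquad T(z)=\sum_{n\geq0}\frac{z^n}{n!}L(n-1).$$
If $w\in W_{(h+d)}$, then $\sigma_k(w)$ is homogeneous of degree $d+k$. From $[T(z),L(-1)]=zT(z)$ and $\ell L(-1)=0$ we get $\sigma_k(L(-1)w)=(z_1+\dots+z_k)\sigma_k(w)$. Hence (\ref{skew}) gives
\begin{equation}\label{symbol}
\sum_{n\geq0}\frac{z^n}{n!}\sigma_k(w_n\omega)=-\sigma_{k+1}(w)(z_1,\dots,z_k,-z-z_1-\dots-z_k).
\end{equation}
We say that $w$ has \emph{order at least $k$} if $\sigma_r(w)=0$ for all $r<k$. Let $\mathcal P_k$ be the space of symmetric polynomials in $z_1,\dots,z_k$ that are divisible by $(z_1\cdots z_k)^2$.

\begin{lemma}\label{symbols}
(a) If $w$ has order at least $k$, then $\sigma_k(w)\in\mathcal P_k$.

(b) Let $h<0$, and let $k\geq 1$ and $d$ be integers with $1\leq d\leq1-h$. Every homogeneous $Q\in\mathcal P_k$ of degree $d+k$ equals $\sigma_k(w)$ for some $w\in W_{(h+d)}$ of order at least $k$.
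\end{lemma}

\begin{proof}
(a) The $L(n)$ with $n\geq-1$ span a Lie algebra. So the factors in $\ell(L(n_1)\cdots L(n_k)w)$, where all $n_i\geq-1$, may be permuted: the commutators contribute shorter products, which give zero. If some $n_i\leq0$, move that factor to the left. The result is zero, because $\ell L(-1)=0$ and $\ell L(0)=h\ell$.

(b) The Kac determinant formula \cite[Lecture 8]{KR} says that the contravariant form on the subspace of weight $h+d$ of the Verma module is nondegenerate unless $h=h_{i,j}$ for some positive integers with $ij\leq d$. Lemma \ref{weights}(b) excludes this exception. Thus, by choosing $w\in W_{(h+d)}$, we may prescribe the numbers $\ell(L(n_1)\cdots L(n_r)w)$ arbitrarily as $(n_1,\dots,n_r)$ runs over the partitions of $d$. For $r<k$ prescribe $0$. For $r=k$ prescribe the coefficient of $\prod_i z_i^{n_i+1}/(n_i+1)!$ in $Q$. By (a) and induction on $r$, we get $\sigma_r(w)=0$ for $r<k$, and then $\sigma_k(w)=Q$.
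\end{proof}

\begin{thm}\label{vir-all}
For every irreducible $V$-module $W$ and every $s$, $H^1_s(V,W)=Z^1_s(V,W)$.
\end{thm}

\begin{proof}
By Corollary \ref{generic} and Theorem \ref{vir}, we may assume that $s\in\{0,-1\}$ and that $h<s$ is an integer. Put $d=s+1-h$, so that $2\leq d\leq1-h$. Let $F\in H^1_s(V,W)$. The vector $a=F(\omega)\in W_{(h+d+1)}$ has order at least $1$. If it has order at least $d+2$, then $\ell(L(n_1)\cdots L(n_r)a)=0$ for all $r$ and all positive $n_i$, so $a=0$ by irreducibility. It therefore suffices to show that, if $a$ has order at least $k\geq1$, then $a+w_0\omega$ has order at least $k+1$ for some $w\in W_{(s+1)}$; we can then replace $F$ by $F+w_0$ and repeat.

Let $P=\sigma_k(a)$, which lies in $\mathcal P_k$ and is homogeneous of degree $d+k+1$. We have $F(\omega_0\omega)=F(\omega_{-2}\one)=L(-1)a$, $F(\omega_1\omega)=2a$, and $F(\omega_n\omega)=0$ for $n\geq2$. So $\sigma_{k-1}$ annihilates $F(\omega_n\omega)=\omega_na+a_n\omega$ for all $n\geq0$. Multiplying by $z_k^n/n!$, summing, and using (\ref{symbol}), we find
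$$P(z_1,\dots,z_{k-1},z_k)=P(z_1,\dots,z_{k-1},z_{k+1}),\qquad\text{where } z_{k+1}=-z_1-\dots-z_k .$$
Thus $P$, viewed as a function on the hyperplane $z_1+\dots+z_{k+1}=0$, is invariant under the symmetric group $S_{k+1}$. In particular it is divisible by each of $z_1^2,\dots,z_{k+1}^2$. It is also divisible by their product. Indeed, for $k\geq2$ no two of the $z_i$ are proportional on the hyperplane, and for $k=1$ the polynomial $P$ is a multiple of $z_1^{d+2}$ with $d+2\geq4$.

Extend the quotient $P/(z_1\cdots z_{k+1})^2$ to a homogeneous polynomial on $\C^{k+1}$ and average it over $S_{k+1}$. This shows that $P$ is the restriction of a homogeneous $Q\in\mathcal P_{k+1}$ of degree $d+k+1$. By Lemma \ref{symbols}(b), $Q=\sigma_{k+1}(w)$ for some $w\in W_{(s+1)}$ of order at least $k+1$. Setting $z=0$ in (\ref{symbol}) gives $\sigma_r(w_0\omega)=0$ for $r<k$ and $\sigma_k(w_0\omega)=-P$, as required.
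\end{proof}

\section{First cohomologies in the lattice case}

Let $V=V_{L_0}$ be as in (3), and put $\h=L_0\otimes_\Z\C$. We recall the following from \cite{D} and \cite[Sections 6.4, 6.5]{LL}. The irreducible modules are
$$V_{\gamma+L_0}=\bigoplus_{\mu\in\gamma+L_0}M(1)\otimes e^\mu ,$$
where $\gamma$ lies in the dual lattice and $M(1)$ is the Heisenberg VOA of $\h$. We say that the summand $M(1)\otimes e^\mu$ has \emph{charge} $\mu$. On it, $\xi(0)$ acts by $\langle\xi,\mu\rangle$ for $\xi\in\h$, and its subspace of lowest weight is $\C e^\mu$. Charges add under all the products in (\ref{der}). For $\alpha,\beta\in L_0$,
\begin{equation}\label{ope}
Y(e^\alpha,x)e^\beta=\epsilon(\alpha,\beta)\,x^{\langle\alpha,\beta\rangle}\bigl(1+\alpha(-1)x+\cdots\bigr)e^{\alpha+\beta},\qquad\epsilon(\alpha,\beta)\neq0 .
\end{equation}
Hence the vectors $e^{\pm\alpha}$, for $\alpha$ in a basis of $L_0$, generate all $e^\beta$ and all $\beta(-1)\one$, and so they generate $V$.

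\begin{thm}\label{lattice}
For every irreducible $V$-module $W$ and every $s$, $H^1_s(V,W)=Z^1_s(V,W)$.
\end{thm}

\begin{proof}
By Corollary \ref{generic} we may assume $s\in\{0,-1\}$. Let $0\neq F\in H^1_s(V,W)$. For each $\mu$, the component of $F$ that shifts charges by $\mu$ is again a derivation of degree $s$. Only finitely many components are nonzero, since $V$ is finitely generated. So we may assume that $F$ shifts all charges by a single $\mu$.

If $\mu\neq0$, choose $\xi\in\h$ with $s-\langle\xi,\mu\rangle=1$, and put $\nu=\omega+\xi(-2)\one$. Then $\nu_1=L(0)-\xi(0)$, so $\nu_1\nu=2\nu$ and $\nu_1F-F\nu_1=F$. By Lemma \ref{key}, $F$ is a zero mode.

If $\mu=0$, then $W=V$. As $F$ preserves charges and does not raise weights, $F(e^\alpha)=f(\alpha)e^\alpha$ for some function $f:L_0\to\C$. The leading term of (\ref{ope}) shows that $f$ is additive, so $f=\langle\xi,\cdot\rangle$ for some $\xi\in\h$. Thus $F$ and $\xi(0)=(\xi(-1)\one)_0$ agree on generators, and they are equal.
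\end{proof}

\section{Conclusions and remarks}

We first obtain the main theorem of \cite{Q}.

\begin{thm}\label{main}
Let $V$ be one of the VOAs (1)--(3) of the introduction. Then $H^1(V,W)=Z^1(V,W)$ for every $\N$-graded $V$-module $W$.
\end{thm}

\begin{proof}
Apply Theorem \ref{affine}, \ref{vir} or \ref{lattice} to each summand in (\ref{sum}).
\end{proof}

With Section \ref{negative} we obtain more. The next theorem contains \cite[Theorem 6.2]{Q}, without the lower bound $-3$ on the weights that is assumed there.

\begin{thm}\label{all}
Let $V$ be one of the VOAs (1)--(3), and let $W$ be any weak $V$-module. Then every derivation $V\to W$ equals $w_0$ for some $w\in W$. Moreover, $H^1(V,W)=Z^1(V,W)$ for every grading of $W$.
\end{thm}

\begin{proof}
By Remark \ref{gen}, a derivation is a finite sum of derivations into irreducible modules. Each of these is the sum of its components of the various degrees $s$. The components are derivations, and only finitely many are nonzero because $V$ is finitely generated. They are zero modes by Theorems \ref{affine}, \ref{vir-all} and \ref{lattice}. The last assertion follows from the same theorems and (\ref{sum}).
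\end{proof}

\begin{rema}
Neither exceptional degree can be omitted from Corollary \ref{generic}. Take $V=W=M(1)$ with $\dim\h\geq2$. The operators $\xi(1)$ are derivations of degree $-1$, and $\mathfrak{so}(\h)$ acts by derivations of degree $0$, whereas $w_0=0$ for all $w$ of weight $0$ or $1$.
\end{rema}

\begin{rema}
As in \cite{Q}, the right action of $V$ on $W$ is always the one given by (\ref{skew}). We make no claim about the more general bimodules in the conjecture of \cite{HQ}.
\end{rema}

\end{document}
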